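# The Local Median Fixed Mass Method: Multifractal Analysis through Unknown Windows

Claude

*Autonomous unpublished manuscript*

**Abstract**:

We introduce a fixed-mass estimator of the generalized dimensions $D_q$ of a point set, and prove that it withstands edge effects of any shape. The results cover a class of cascades containing all self-similar and quasi-Bernoulli measures on self-similar sets with the open set condition. The estimator recovers $D_q$ for every real $q\neq1$ through an arbitrary unknown window or detection bias. It does so even if an adversary deletes most of the sample and then supplies any fraction below one half of the data. With $N$ points the error is $O(1/\log\log N)$ in general, and $O(1/\log N)$ for a fixed open window. Both rates are minimax optimal. In contrast, a window retaining 99% of the mass can make the barycentric fixed mass method report a strongly multifractal benchmark as a monofractal.

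## 1-Introduction

The scaling of a measure $\mu$ is commonly summarized by its generalized dimensions [1], defined through

$$\sum_i p_i^{\,q}\approx \ell^{\,\tau(q)},\qquad D_q=\frac{\tau(q)}{q-1},\tag{1}$$

where the $p_i$ are the masses of boxes of small size $\ell$. Real data seldom sample $\mu$ itself. They are collected inside a window, with uneven detection, and on top of a background. For $q\ne1$ the sum in (1) is dominated by regions of vanishing mass, so even a small loss of data can change the whole curve $D_q$.

Kamer, Ouillon and Sornette [2] proposed the barycentric fixed mass method (BFM) to reduce edge effects without knowledge of the edges. They supported it with benchmarks, but gave no error bound. To our knowledge, no estimator of $D_q$ with $q\neq1$ has been proved consistent under an arbitrary unknown window.

We construct such an estimator and determine the best possible accuracy. We first show that the BFM, like every method that only selects among the circles to be averaged, can fail completely on a benchmark of [2] (Proposition 1). Our main result is a deterministic error bound, valid whenever a majority of the points are nowhere much denser than $\mu$ (Theorem 1). We apply it to windowed and contaminated samples (Corollary 1), obtain a faster rate for regular windows (Theorem 2), and prove that neither rate can be improved (Theorem 3).

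## 2-The Local Median Fixed Mass Method

### 2.1 *Earlier methods*

Fixed-mass methods [3,4] use the radius $r_m(x)$ of the smallest ball around a data point $x$ that holds $m$ points. They form a power mean of these radii over a set of pivots $x$, and fit its logarithm against $\log m$. The reciprocal of the slope estimates $D_q$. We call such a method *global*, whatever its rule for choosing the pivots. The BFM is global, since its barycentric and non-overlap criteria both serve to select pivots. See [5] for a comparative review.

Boundary bias has been corrected by calibration on synthetic measures [6,7]. For fields observed on a known support independent of the field, Abbas et al. [8] recover the exponents by a local normalization, using scaling arguments and simulations. Cholaquidis et al. [9] prove consistency for the Minkowski, correlation and pointwise dimensions of the law that is sampled. Our target is the measure behind that law. The two spectra can differ, because $D_q$ is not preserved by restriction [10].

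Several of our ingredients are known. Local mass ratios underlie the multiplier method [11], and local $L^q$ spectra are studied in [10]. A median of local nearest-neighbor estimates is used for the dimension of a manifold in [12]. Averaging magnified pictures over scales, in a way that is insensitive to absolutely continuous changes of measure, comes from the work of Furstenberg and Hochman [13,14]. Our quantitative form of this idea uses Hellinger affinities, as in Kakutani's theorem [15].

### 2.2 *Local Quantile Radii*

Let $X$ consist of $N$ points of $\mathbb R^d$, and let $N(A)$ be the number of them in a set $A$. Balls $B(x,r)$ are closed. Fix an integer $M\ge2$, a pivot $x\in X$ and a radius $R$, and put $k=N(B(x,R))$.

For each data point $y\in B(x,R)$, let $r(y)$ be the least radius with $N(B(y,r(y)))\ge k/M$. Neighbors are taken from all of $X$, so the outer ball creates no edge of its own. For $i=1,\dots,M$, let $s_i$ be the $\lceil(i-\frac12)k/M\rceil$-th smallest of these $k$ radii. The *local exponent* $t_{x,R}(q)$ is the solution $t$ of

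$$Z(t):=\sum_{i=1}^M\left(\frac R{s_i}\right)^t=M^q.\tag{2}$$

It exists and is unique if all $s_i$ lie in $(0,R)$. Otherwise we set $t_{x,R}=0$.

The $M$ quantiles play the role of the non-overlapping circles of [2]. They ignore a few stray points, but they see every group of $k/M$ points.

**Lemma 1.** *Let $\varphi\geq0$ be monotone.*

*(a) If $E$ contains at most $k/(4M)$ of the points, then $\sum_i\varphi(s_i)\le\frac{4M}k\sum_{y\notin E}\varphi(r(y))$.*

*(b) If $A_1,A_2,\dots$ are disjoint groups of at least $k/M$ points each, then $\sum_i\varphi(s_i)\ge\sum_j\min_{y\in A_j}\varphi(r(y))$.*

*Proof.* For a half-line $I$, put $w=\frac Mk\#\{y:r(y)\in I\}$. If $I$ is a lower half-line, it contains exactly $\lfloor w+\frac12\rfloor$ of the $s_i$. Taking complements, the number of $s_i$ in any half-line is an integer within $\frac12$ of $w$.

If this integer is nonzero, then $w\ge\frac12$. The integer is then at most $2w$, and the points outside $E$ contribute at least $w-\frac14\ge w/2$ to $w$. If $I$ contains the radii of $n$ whole groups, then $w\ge n$, so the integer is at least $n$. Apply these facts to the level sets of $\varphi$ and integrate over the level. ∎

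### 2.3 *Median over Pivots and Scales*

Given a finite set $\mathcal R$ of radii, the *local median fixed mass* (LMFM) estimate is

$$\widehat D_q=\operatorname*{median}_{x\in X,\ R\in\mathcal R}\ \frac{t_{x,R}(q)}{q-1},\tag{3}$$

where we take the lower median. It uses no grid and no information about the window.

Since $\log Z$ is convex and increasing, $t_{x,R}$ is concave. Also $t_{x,R}(1)=0$. Hence $\widehat D_q$ extends continuously to $q=1$ and is nonincreasing in $q$, as a true spectrum must be.

## 3-Multifractal spectra of cascades

### 3.1 *A first example: the multifractal Sierpinski triangle*

The first benchmark of [2] repeatedly gives three quadrants of a square the fractions $\frac14,\frac14,\frac12$ of its mass. Its dimensions $D_q=\log_2(2^{-q}+2\cdot4^{-q})/(1-q)$ fall from about $1.91$ at $q=-10$ to about $1.11$ at $q=10$.

**Proposition 1.** *Let $\mu$ be this measure and let $0<\delta<1$. There is a compact set $W$ with $\mu(W)\ge1-\delta$ and the following property. Draw $N$ independent points from $P=\mu(\cdot\,|\,W)$. Apply any global method, with a least-squares fit over at least $c\log N$ masses $m\ge2$ from a fixed geometric progression, where $c>0$. Then the estimate tends almost surely to $3/2$, uniformly in the exponent of the power mean.*

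*Proof.* Scale the square to diameter 1. The address of a $\mu$-random point has independent digits, each "heavy" with probability $\frac12$. It is almost surely unique, because the edges of the squares carry no mass (see Section 3.2).

Cut the address into blocks of lengths $n_0,n_0+1,\dots$. Call a block of length $n$ balanced if its number of heavy digits is within $n^{2/3}$ of $n/2$. By Hoeffding's inequality this fails with probability at most $2\exp(-2n^{1/3})$, which is summable. Let $W$ be the set of points having an address with all blocks balanced. It is compact, and $\mu(W)\ge1-\delta$ for large $n_0$.

The first $j$ digits of such an address meet $O(\sqrt j)$ blocks, each of length $O(\sqrt j)$. The corresponding square therefore has $\mu$-mass $2^{-3j/2+O(j^{5/6})}$. At least a fraction $4^{-O(\sqrt j)}(1-\delta)$ of that mass lies in $W$, since it suffices to complete the current block suitably and to balance all later ones. A ball of radius $2^{-j}$ meets boundedly many squares of level $j$. Hence, for every $\zeta>0$,

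$$C_\zeta^{-1}r^{3/2+\zeta}\le P(B(x,r))\le C_\zeta\, r^{3/2-\zeta}\qquad(x\in W,\ r\le1).$$

For each data point and each $m\ge(\log N)^2$, apply Chernoff's bound at the radius where the upper estimate equals $m/(4N)$, and at the radius where the lower estimate equals $4m/N$. If the latter exceeds 1, use $r_m\le1$ instead. The failure probabilities $e^{-c'm}$ are summable over points, masses and $N$. As $\zeta$ is arbitrary, almost surely

$$\log r_m(x)=\tfrac23\log(m/N)+o(\log N),$$

uniformly in these $x$ and $m$. Every power mean, over any pivots, obeys the same estimate.

Only $O(\log\log N)$ masses lie below $(\log N)^2$. For them the error term is $O(\log N)$, because the upper estimate shows that eventually no two points are within $N^{-3}$ of each other. Thus the errors have root mean square $o(\log N)$, while the abscissae have standard deviation of order $\log N$. The fitted slope tends to $2/3$. ∎

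No choice of pivots can repair this, because every circle gives the wrong answer. On the same data, the LMFM estimate converges to the true $D_q$ by Corollary 1.

### 3.2 *The class of cascades*

Fix $\rho,a\in(0,\frac12]$ and $K\ge1$. A probability measure $\mu$ on $\mathbb R^d$ is a *cascade* if there are generations $0,1,2,\dots$ of open sets, called cells, with the four properties below. We write $|V|$ for the generation of a cell $V$, and $\ell(V)=\rho^{|V|}$.

**(C1)** Generation 0 has one cell, and each later cell lies in a cell of the preceding generation, its parent. The cells of one generation are disjoint and have total mass 1. Each cell $V$ has diameter at most $\ell(V)$ and contains a ball of radius $a\ell(V)$.

**(C2)** If $V$ is a child of $U$, then $a\le\mu(V)/\mu(U)\le1-a$.

**(C3)** Each cell $U$ has an *inner child* $U^\circ$ at distance at least $a\ell(U)$ from the complement of $U$.

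**(C4)** There is a function $\tau$ such that, for all real $q$, all $n\ge0$ and all cells $U$,

$$K^{-(1+|q|)}\le\rho^{-n\tau(q)}\sum_{V\subset U,\ |V|=|U|+n}\left(\frac{\mu(V)}{\mu(U)}\right)^q\le K^{1+|q|}.$$

Condition (C4) says that Equation (1) holds uniformly in every cell. We put $D_q=\tau(q)/(q-1)$.

Below, $C$ and $c$ are positive constants. Unless stated otherwise, they depend only on $d,\rho,a,K$ and the fixed parameters of the statement at hand, and not on $q$. The sum in (C4) lies between $a^{n|q|}$ and $a^{-n(1+|q|)}$, so $|\tau(q)|\le C(1+|q|)$.

A *cut* of $U$ is a finite family of disjoint descendants that carry all the mass of $U$.

**Lemma 2.** *For each cut $\Gamma$ of $U$, the sum $\sum_{V\in\Gamma}(\mu(V)/\mu(U))^q(\ell(U)/\ell(V))^{\tau(q)}$ is within a factor $K^{2(1+|q|)}$ of 1.*

*Proof.* Sum $\mu(\cdot)^q\ell(\cdot)^{-\tau(q)}$ over the descendants of $U$ in one generation deeper than all of $\Gamma$. Estimate this sum by (C4) applied to $U$, and again by (C4) applied to each $V\in\Gamma$. ∎

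**The benchmarks of Table 1 in [2] are cascades.** Take a $2\times2$ density matrix with at least three nonzero entries, rearranged arbitrarily in each square. Scale the initial square to diameter 1. Use as cells the retained open dyadic squares of every third level, so that $\rho=1/8$.

A retained quadrant of a cell has a retained subsquare touching at most one side of the cell. That subsquare has a retained subsquare touching no side, which gives (C3). Almost every address passes through inner children infinitely often, so the edges carry no mass. Conditions (C1) and (C2) follow, and (C4) holds with $K=1$.

**Quasi-Bernoulli measures on self-similar sets are cascades.** Let at least two contracting similarities $\psi_i$, with ratios $r_i$, satisfy the open set condition. Give the words positive probabilities $p_w$, with $p_{vw}/(p_vp_w)\in[\kappa^{-1},\kappa]$. This covers self-similar measures and Gibbs measures of Hölder potentials.

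By Schief's theorem [16], the open set $O$ can be chosen to meet the attractor. We take it bounded and scale it to diameter 1. Then $\psi_v(\overline O)\subset O$ for some word $v$. Take $\rho\le\min(\frac12,r_v\min_i r_i)$. Let generation $j$ consist of the sets $\psi_w(O)$ for the shortest words $w$ with $r_w\le\rho^j$.

Any child extending $wv$ is an inner child. Almost every address contains $v$ infinitely often, so $\mu(\psi_w(O))=p_w$. Children add a bounded, nonzero number of letters. This gives (C1)–(C3).

For (C4), choose $\tau$ so that the sums of $p_w^qr_w^{-\tau}$ over words of length $n$ have zero exponential growth rate. Then $|\tau|\le C(1+|q|)$. These sums are multiplicative in $n$ up to a factor $\kappa^{|q|}$, so by Fekete's lemma they are within that factor of 1. The grouping argument of Lemma 2 passes from words of equal length to generations.

### 3.3 *The main result*

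For $0<R<1$, let $j(R)$ be the generation with $\rho^{j(R)}\le R<\rho^{j(R)-1}$.

**Theorem 1.** *Let $\mu$ be a cascade, $L\ge1$ and $\eta>0$. There are constants $C$ and $T_0$ such that the following holds for all integers $T\ge T_0$. Let $X$ be any $N$ points of $\mathbb R^d$. Suppose that a subset $X'$ of at least $(\frac12+\eta)N$ points lies in the cells of generation $J=j(2^{-T})$, and that*

$$\#(X'\cap V)\le LN\mu(V)\quad\text{for every cell }V\text{ of generation }J.\tag{4}$$

*Then the LMFM estimate with $\mathcal R=\{2^{-1},\dots,2^{-T}\}$ and $M=\lfloor T^{1/5}\rfloor$ satisfies*

$$|\widehat D_q-D_q|\le\frac{1+|q|}{|q-1|}\,\frac C{\log T}\qquad\text{for all }q\ne1.$$

Hypothesis (4) is only an upper bound, so it survives the deletion of points. The points need not be random, and nothing is assumed about those outside $X'$.

The prefactor is at most 5 on the unbounded range $|q-1|\ge\frac12$. If $D_q$ extends continuously to $q=1$, monotonicity gives uniform convergence on the whole real line.

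The proof has two parts. We show that a ball in which the data resemble $\mu$ gives the right exponent. We then show that (4) forces most balls to be of this kind.

### 3.4 *The exponent in a good ball*

Put $\varepsilon=M^{-2}$ and $h=\lceil\log\varepsilon/\log(1-a)\rceil$. For a cell $U$ containing data, write $\nu=N(\cdot)/N(U)$ and $\pi=\mu/\mu(U)$. Descendants at depth $h$ below $U$ have $\pi\le\varepsilon$. Given $\Lambda\ge1$, call $U$ *faithful* if:

**(F1)** $\pi(V)/\Lambda-\varepsilon\le\nu(V)\le\Lambda\pi(V)+\varepsilon$ for every descendant $V$ at depth at most $h$;

**(F2)** the set $E$ of data points of $U$ that lie in no descendant at depth $h$ has $\nu(E)\le\varepsilon$.

Fix an integer $g\ge1$. A pair $(x,R)$ is *good* if $x$ lies in a cell $U'$ of generation $j(R)\ge g$, and the ancestor $U$ of $U'$, $g$ generations up, is faithful and contains $B(x,2R)$.

**Lemma 3.** *There are $C$ and $M_0$, depending only on $d,\rho,a,K,g,\Lambda$, such that for $M\ge M_0$ every good pair satisfies*

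$$|t_{x,R}(q)-\tau(q)|\le C(1+|q|)/\log M\qquad\text{for all real }q.$$

*Proof.* Since $U'\subset B(x,R)\subset U$, condition (F1) gives

$$\beta:=k/N(U)\in[\beta_0,1],\qquad\beta_0=a^g/(2\Lambda).$$

A set holds at least $k/M$ points exactly when its $\nu$-mass is at least $\beta/M$. By comparing volumes, a ball of radius $2\rho^l$ meets at most $b=(3/a)^d$ cells of generation $l$. Set

$$u_+=\frac{2\Lambda}{a^2M},\qquad u_-=\frac{\beta_0}{4b\Lambda M}.$$

Let $\Gamma_\pm$ be the cut of $U$ formed by the maximal descendants with $\pi(V)\le u_\pm$. By (C2), its cells satisfy

$$au_\pm<\pi(V)\le u_\pm,\qquad \ell(V)\le u_\pm^\gamma\,\ell(U),\qquad\gamma=\log\rho/\log a.\tag{5}$$

Their depth is at most $h/2+C$. For large $M$, all descendants used below therefore have depth at most $h$. We may also assume that $u_+<\pi(U')$, that $\ell(V)\le\rho R$ on $\Gamma_\pm$, and that $\varepsilon$ is below any fixed multiple of $1/M$.

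*Step 1: radii are not too large.* For $V\in\Gamma_+$ we have $\pi(V^\circ)\ge2\Lambda/M$, so $\nu(V^\circ)\ge1/M$. Thus $V^\circ$ holds at least $k/M$ points, and

$$r(y)\le\ell(V)\qquad\text{for data points }y\in V\cap B(x,R).\tag{6}$$

*Step 2: radii are not too small.* Call a descendant *heavy* if $\pi(V)>u_-$. Let $y\in B(x,R)$, $\rho^l\le R$ and $l\le|U|+h$. The ball $B(y,\rho^l)$ lies in $U$. Each of its data points is in $E$ or in one of at most $b$ cells of generation $l$. If none of the cells of that generation meeting the ball is heavy, its $\nu$-mass is at most $\varepsilon+b(\Lambda u_-+\varepsilon)<\beta/M$. Hence

$$r(y)\le\rho^l\ \Longrightarrow\ B(y,\rho^l)\text{ meets a heavy cell of generation }l.\tag{7}$$

No cell at depth $h$ is heavy, so all radii exceed $\rho^{|U|+h}$.

*Step 3: upper bound on $Z$.* Let $Y$ be the set of data points of $B(x,R)$ outside $E$. We claim that, for every $r>0$,

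$$\nu\{y\in Y:r(y)\ge r\}\le C\sum_{V\in\Gamma_+,\ \ell(V)\ge r}\pi(V),\tag{8}$$

$$\nu\{y\in Y:r(y)\le r\}\le C\sum_{V\in\Gamma_-,\ \ell(V)\le r}\pi(V).\tag{9}$$

Each $y\in Y$ lies in a cell $V\in\Gamma_+$, and such cells have $\nu(V)\le2\Lambda\pi(V)$. So (8) follows from (6).

In (9), the sum equals 1 if $r\ge\rho R$, and the left side vanishes if $r\le\rho^{|U|+h}$. Otherwise choose $l$ with $\rho^{l+1}<r\le\rho^l$, so that (7) applies. For $y\in Y$ with $r(y)\le r$, let $V'$ be its cell of generation $l$. Let $V$ be a cell of that generation with the largest mass among those meeting $B(y,\rho^l)$.

Then $V$ is heavy and $\pi(V')\le\pi(V)$, so $\nu(V')\le2\Lambda\pi(V)$. A given $V$ arises from at most $b$ cells $V'$. The left side of (9) is therefore at most $2\Lambda b$ times the total $\pi$-mass of the heavy cells of generation $l$. Up to a null set, each of them is a union of cells of $\Gamma_-$ with $\ell\le\rho^{l+1}<r$. This proves (9).

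Write $\tau=\tau(q)$, and apply Lemma 1(a) to $\varphi(r)=(R/r)^\tau$. Integrate (9) over the level sets of $\varphi$ if $\tau\ge0$, and (8) if $\tau<0$. Since $\beta\ge\beta_0$ and $\pi(V)\le C/M$ on both cuts,

$$Z(\tau)\le C\sum_{V\in\Gamma}(R/\ell(V))^\tau,\qquad\Gamma=\Gamma_-\text{ or }\Gamma_+.\tag{10}$$

*Step 4: lower bound on $Z$.* Choose an integer $\lambda$, independent of $M$, with $\rho^\lambda<a$ and $(1-a)^\lambda u_+\le u_-$. Let $V\in\Gamma_+$ lie in $U'$, and let $y\in V^\circ$ be a data point. By (C3), the ball $B(y,\rho^\lambda\ell(V))$ lies in $V$. The cell $V$ contains no heavy cell of generation $|V|+\lambda$. So (6) and (7) give $\rho^\lambda\ell(V)<r(y)\le\ell(V)$.

The sets $V^\circ$ are disjoint, lie in $B(x,R)$, and hold at least $k/M$ points each. Lemma 1(b) gives

$$Z(\tau)\ge\rho^{\lambda|\tau|}\sum_{V\in\Gamma_+,\ V\subset U'}(R/\ell(V))^\tau.\tag{11}$$

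*Step 5: solving for the exponent.* The sums in (10) and (11) run over cuts of $U$ and of $U'$. Their relative masses are within constant factors of $1/M$, and $R$ is within constant factors of $\ell(U)$ and $\ell(U')$. Lemma 2 and the bound $|\tau|\le C(1+|q|)$ yield

$$|\log Z(\tau(q))-q\log M|\le C(1+|q|).$$

By (5), (6) and Lemma 1(a) applied to an indicator, every $s_i$ is at most $CRM^{-\gamma}$. Every $s_i$ is positive by Step 2. So (2) has a solution, and $\log Z$ has derivative at least $\frac\gamma2\log M$ everywhere. The lemma follows. ∎

### 3.5 *Most balls are good*

Fix an integer $g_0$ with $\rho^{g_0}\le a/2$, and let $g>g_0$.

**Lemma 4.** *Let $j=j(R)\ge g$. Consider the cells of generation $j$ containing a point $x$ for which $B(x,2R)$ is not inside the ancestor $U$ of generation $j-g$. Their total $\mu$-mass is at most $(1-a)^{g-g_0}$.*

*Proof.* Suppose that the lineage of $x$ passes from a cell of generation $l$ to its inner child, for some $l$ with $j-g\le l<j-g_0$. Then $x$ is at distance at least $a\rho^l\ge2\rho^{j-1}>2R$ from the complement of $U$. Under $\mu$, each of these $g-g_0$ steps goes to the inner child with conditional probability at least $a$. ∎

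*Proof of Theorem 1.* Take $\Lambda=1$, and choose $g$ with $L(1-a)^{g-g_0}\le\eta/2$. By summation, (4) holds in all generations up to $J$. We count the pairs $(x,R)\in X'\times\mathcal R$ that are not good.

At most $CN$ pairs have $j(R)<g$. By Lemma 4 and (4), at most $\eta NT/2$ of the others have $B(x,2R)\not\subset U$. It remains to count those for which $U$ is not faithful.

Let $\omega=N(\cdot)/N$, and define

$$A_i=\sum_{|U|=i}\sqrt{\omega(U)\mu(U)},\qquad\alpha(U)=\sum_{V\subset U,\ |V|=|U|+h}\sqrt{\nu(V)\pi(V)},$$

with $\alpha(U)=1$ if $U$ holds no data. Both quantities lie in $[0,1]$ by the Cauchy–Schwarz inequality. The key estimate is the telescoping sum

$$\sum_{i=0}^J\ \sum_{|U|=i}\sqrt{\omega(U)\mu(U)}\,\bigl(1-\alpha(U)\bigr)=\sum_{i=0}^J(A_i-A_{i+h})\le h.\tag{12}$$

Its right side does not depend on the number of generations.

Partition $U$ into its descendants at depth $h$ and the remainder. On this partition, the total variation distance between $\nu$ and $\pi$ is at most $\sqrt{2(1-\alpha(U))}$, by Le Cam's inequality [17]. If that distance is at most $\varepsilon$, then (F2) holds. So does (F1), because a descendant at depth at most $h$ contains its own cells of the partition and is disjoint from the other cells. An unfaithful cell therefore has $1-\alpha(U)>\varepsilon^2/2$.

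For $|U|\le J$, hypothesis (4) gives

$$\frac{\#(X'\cap U)}N\le\min\{\omega(U),L\mu(U)\}\le\sqrt{L\,\omega(U)\mu(U)}.$$

Combining these two facts with (12),

$$\sum_{i=0}^J\ \sum_{|U|=i,\ U\text{ unfaithful}}\#(X'\cap U)\le2\sqrt L\,hM^4N.$$

Each generation corresponds to at most $\lceil\log_2(1/\rho)\rceil$ radii in $\mathcal R$. So at most $CNT^{4/5}\log T$ pairs have an unfaithful $U$.

For large $T$, the three counts total less than $\eta NT$. More than half of all $NT$ pairs are then good. By Lemma 3, their local estimates lie within $C(1+|q|)/(|q-1|\log M)$ of $D_q$, and so does the median. ∎

## 4-Application to incomplete and contaminated samples

### 4.1 *Arbitrary windows, deletions and outliers*

**Corollary 1.** *Let $\mu$ be a cascade, $L\ge1$ and $\eta>0$. Suppose that the $N$ data points arise in one of two ways.*

*(a) They are independent with law $P$, where $P\ge P'$ for some measure $P'\le L\mu$ of total mass at least $\frac12+\eta$.*

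*(b) An adversary inspects a fixed number, at most $LN$, of independent points of law $\mu$. The adversary keeps at least $(\frac12+\eta)N$ of them and adds arbitrary points.*

*Use the estimator of Theorem 1 with $T=\lfloor(\log_2N)/(2d)\rfloor$. For large $N$, with probability at least $1-e^{-cN}$,*

$$|\widehat D_q-D_q|\le\frac{1+|q|}{|q-1|}\,\frac C{\log\log N}\qquad\text{for all }q\ne1.\tag{13}$$

*Proof.* In case (a), mark each point $x$ with probability $(dP'/dP)(x)$. In case (b), mark all the original points. For a cell $V$ of generation $J$, the number $n_V$ of marked points in $V$ is binomial, with mean $m_V\le LN\mu(V)$.

By (C1) there are at most $C\sqrt N$ such cells. Hence $\Delta=\sum_V|n_V-m_V|$ has mean at most $\sum_V\sqrt{m_V}\le CN^{3/4}$. Changing one point changes $\Delta$ by at most 2. McDiarmid's inequality [18] gives $\Delta\le\eta N/8$, except with probability $e^{-cN}$.

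In both cases the data contain at least $(\frac12+\eta)N-\Delta$ marked points, almost surely all in these cells. Discarding at most $\Delta+C\sqrt N$ of them leaves at most $m_V$ in each cell. Theorem 1 now applies with $\eta/2$ in place of $\eta$. ∎

Case (a) covers every law $P=f\mu+\xi$ with $\int f\,d\mu>\frac12$, by truncating $f$. Here $f\ge0$ is any measurable window or detection function, and $\xi$ is any background measure. The threshold $\frac12$ cannot be lowered, since an equal mixture of two cascades would have two correct answers.

### 4.2 *Regular windows*

**Theorem 2.** *Let $\mu$ be a cascade, $L\ge1$ and $\eta,r_0>0$. Let the $N$ points be independent with law $P$. Suppose that $\mu/L\le P\le L\mu$ on an open set $G$, and that $P\{x:B(x,r_0)\subset G\}\ge\frac12+\eta$. Use the single radius $R=N^{-1/(16d)}$ and $M=\lfloor N^{1/16}\rfloor$. For large $N$, with probability at least $1-\exp(-N^{1/3})$,*

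$$|\widehat D_q-D_q|\le\frac{1+|q|}{|q-1|}\,\frac C{\log N}\qquad\text{for all }q\ne1.$$

*Proof.* Choose $g$ with $L(1-a)^{g-g_0}\le\eta/4$. Call $x$ *admissible* if $B(x,r_0)\subset G$ and $x$ lies in a cell of generation $j(R)$ whose ancestor $U$, $g$ generations up, contains $B(x,2R)$ and has $\mu(U)\ge N^{-1/8}$.

Generation $j(R)-g$ has at most $CN^{1/16}$ cells, so those lighter than $N^{-1/8}$ have total mass $o(1)$. With Lemma 4, the admissible set has $P$-mass at least $\frac12+\eta/2$ for large $N$. More than half of the data are thus admissible, except with probability $e^{-cN}$.

The generations up to $j(R)+h$ contain at most $N^C$ cells. By Hoeffding's inequality, all of them satisfy $|\omega(V)-P(V)|\le N^{-1/3}$, except with probability $2N^C\exp(-2N^{1/3})$.

For admissible $x$ and large $N$, we have $U\subset G$ and $P(U)\ge N^{-1/8}/L$. Hence $\omega(U)/P(U)\in[\frac12,2]$, and descendants at depth at most $h$ satisfy

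$$\frac{\pi(V)}{2L^2}-2LN^{-5/24}\le\nu(V)\le2L^2\pi(V)+2LN^{-5/24}.$$

Since $\varepsilon\ge N^{-1/8}$, this gives (F1) with $\Lambda=2L^2$. Condition (F2) holds almost surely, because $P\le L\mu$ on $G$. So admissible points give good pairs, and Lemma 3 completes the proof. ∎

For suitable constants, the hypothesis holds for every open window of positive mass, however rough its boundary. It also holds for every continuous detection function.

Given the constant in (13), one estimator attains both rates. Take the interval centered at the estimate of Corollary 1, with half-width the right side of (13). Project the estimate of Theorem 2 onto it. When the interval contains $D_q$, the error is at most its length, and at most the error before projection.

### 4.3 *Optimality of the rates*

**Theorem 3.** *Fix $d\ge1$ and $q\ne1$, and consider the cascades with $\rho=a=1/8$ and $K=8$. There is $c=c(q)>0$ such that, for all large $N$, the following statements hold.*

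*(a) There is an open window $W$, which may be disclosed to the observer, with this property. For every estimator based on $N$ independent points of law $\mu(\cdot\,|\,W)$, there is a cascade with $\mu(W)\ge1-1/\log N$ for which the error on $D_q$ is at least $c/\log\log N$ with probability at least $1/3$.*

*(b) For every estimator based on $N$ independent points of law $\mu$, there is a cascade for which the error on $D_q$ is at least $c/\log N$ with probability at least $1/3$.*

*Proof.* Start from an open ball of diameter 1. Give each ball of diameter $\ell$ three children of diameter $\ell/8$, centered on a fixed axis at offsets $0$ and $\pm\ell/4$. Every child is inner. The cascade $\mu_0$ gives the children, labeled $0,1,2$, the weights $(\frac12,\frac14,\frac14)$. For real $s$, put

$$S(s)=2^{-s}+2\cdot4^{-s},\qquad\theta(s)=\frac2{1+2^{1-s}}.$$

Under the tilted weights $(2^{-s},4^{-s},4^{-s})/S(s)$, label 0 has probability $\theta(s)/2$. Let $\sigma=|\theta(q)-1|/2$, which is positive because $q\ne1$.

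*A second cascade.* Put $H=\lceil3\log_2N\rceil$ and $n=\lceil4\sigma^{-2}\log H\rceil$. Call a word of length $n$ *rare* if its frequency of zeros is within $\sigma/2$ of $\theta(q)/2$. Let $Q(s)$ be the probability of the rare words under the tilted weights. Hoeffding's inequality gives $Q(1)\le H^{-2}$ and $Q(q)\ge1-2H^{-2}\ge\frac12$.

Cut addresses into blocks of $n+1$ labels. The cascade $\mu_1$ uses the weights of $\mu_0$, with one exception. If the first $n$ labels of a block form a rare word, its last label has weights $(\frac12,\frac12,0)$, and the empty child is removed. Conditions (C1)–(C3) hold for both cascades.

For $\mu_1$, the sum in (C4) of order $s$ over $m$ generations is $S(s)^m$ times some correction factors. Each complete block contributes

$$F(s)=1+(\theta(s)-1)Q(s).$$

An incomplete first block contributes a factor between 1 and $\theta(s)$, and an incomplete last block contributes 1. The number of complete blocks is within 2 of $m/(n+1)$, and $|\log F(s)|\le|\log\theta(s)|\le|s-1|\log2$. So (C4) holds with $K=8$, and

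$$\tau_1(s)-\tau_0(s)=\frac{\log F(s)}{(n+1)\log\rho}.$$

Since $Q(q)\ge\frac12$ and $\theta(q)\ne1$, the two values of $D_q$ differ by at least $c/n$. Here $n$ is of order $\log\log N$.

*The window.* Let $J=H(n+1)$. Let $W$ be the union of the cells of generation $J$ in which no block begins with a rare word. The two cascades give equal masses to these cells, and $\mu_0(W)=\mu_1(W)\ge1-1/H$. Each such cell has conditional mass at most $2\cdot2^{-J}\le2N^{-3}$. So the $N$ points fall in distinct cells, except with probability $1/N$.

*Hiding the finer scales.* In each cell of generation at least $J$, assign the three labels to the three positions by an independent uniform permutation. Every outcome is a cascade with the same constants, the same function $\tau$ and the same mass in $W$.

Suppose that the sample points lie in distinct cells of generation $J$. Their further lineages then use distinct permutations. After averaging over the permutations, their further positions are independent and uniform, for $\mu_0$ and $\mu_1$ alike. The two averaged laws of the sample are therefore within $1/N$ in total variation.

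By Le Cam's two-point argument [17], under one of these laws the estimator errs by at least half the gap with probability at least $(1-1/N)/2\ge1/3$. The same is then true for some fixed choice of permutations. This proves (a).

For (b), take $n=J=H$, declare every word rare, and use no window. The two cascades agree through generation $J$, and their values of $D_q$ differ by at least $c/H$. The same argument applies. ∎

The laws in (a) satisfy the hypothesis of Corollary 1 with $L=2$, and those in (b) satisfy that of Theorem 2 with $L=1$. Both upper bounds are therefore sharp up to constants. The window in (a) does not contradict Theorem 2, because it depends on $N$ and admits no uniform $r_0$.

## 5-Conclusion

The LMFM method replaces the global average of fixed-mass radii by a median of local exponents. For every cascade it recovers the dimensions $D_q$, $q\neq1$, through any window, after heavy deletion, and in the presence of any minority of outliers. The BFM can return the single value $3/2$ for all $q$ when only 1% of the mass of its own benchmark is hidden.

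Over the class of cascades, the cost of edge effects is now known up to constants. A fixed open window leaves the optimal error at order $1/\log N$. Arbitrary windows raise it to order $1/\log\log N$, for every method.

These results are asymptotic. The exponents in our choices of $M$ and $R$ keep the proofs short and are not meant for practical sample sizes. We report no numerical tests, and claim no advantage over the BFM in speed or on small clean datasets. Diffusion-limited aggregates are not known to satisfy (C4), so we draw no conclusion about the weak multifractality reported for them in [2].
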